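# A Short Analysis of RandomMultiGreedy for Submodular Maximization with a $k$-System Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Many selection tasks amount to maximizing a non-negative submodular function over a $k$-system. Han et al. (2021) showed that their RandomMultiGreedy algorithm solves this problem within a factor of $(1+\sqrt k)^2$. We give a one-page proof of their theorem, for the same algorithm and the whole parameter range. It consists of one counting inequality and one identity for coin tosses, and it quotes no outside result. The same argument recovers their nearly-linear-time bounds, shows that one candidate solution suffices, and improves their ratio in the adaptive setting from $(1+\sqrt{k+1})^2$ to $(1+\sqrt k)^2$.

## 1 Introduction

Objectives with diminishing returns arise in summarization, recommendation and advertising, often together with several overlapping constraints. A common model is

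$$\max\{f(S): S\in\mathcal I\},$$

where $f:2^{\mathcal N}\to\mathbb R_{\ge0}$ is submodular, possibly non-monotone, and $(\mathcal N,\mathcal I)$ is a $k$-system with $n$ elements and rank $r$.

The RandomMultiGreedy algorithm of Han et al. (2021) grows $\ell$ disjoint solutions greedily and accepts each greedy choice with probability $p$. Their main theorem (Theorem 1 there) bounds its approximation ratio by

$$\frac{\ell\,(k+\ell/p-1)}{\ell-p}\qquad\text{for all }\ell\ge2,\ p\in(0,1].$$

Their proof follows how each optimal element interacts with each pair of solutions. Yet the bound equals $(k-1+1/q)/(1-q)$ with $q=p/\ell$, which suggests analysing just one solution that receives each considered element with probability $q$. We do this, with the following results.

- We prove the theorem from two short lemmas. The proof needs only $p/\ell\le\frac12$, so it also gives the ratio $(1+\sqrt k)^2$ with a single solution.
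- By shifting one threshold in the proof, we obtain the randomized and deterministic nearly-linear-time bounds of their Theorem 2.
- In the adaptive setting, the same lemmas lower the ratio of their Theorem 4 from $(1+\sqrt{k+1})^2$ to $(1+\sqrt k)^2$.

We do not treat their separate low-adaptivity algorithm. The proofs are in the appendix, where Sections A.1–A.3 prove the main theorem.

## 2 Related Work

**Non-Adaptive Algorithms:** For monotone $f$, greedy has ratio $k+1$ (Fisher et al., 1978). For general $f$, Gupta et al. (2010) obtained about $3k$ by running greedy repeatedly, and Feldman et al. (2017) reduced this to $k+O(\sqrt k)$. Growing disjoint solutions together gives $2k+2+\epsilon$ (Han et al., 2020) and $(1+\sqrt{k+2})^2$ (Feldman et al., 2020). The ratio $(1+\sqrt k)^2$ is due to Han et al. (2021), with conference version Cui et al. (2021). Better ratios are known for subclasses such as matroid intersections (Feldman & Ward, 2026).

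The only earlier proof of the full theorem that we know is the original one. It combines a charging map in the style of Calinescu et al. (2011), an inequality for disjoint solutions, and the sampling lemma of Buchbinder et al. (2014). These three tools remain in use in recent work on $k$-systems (Aggarwal, 2026). Table 1 shows what replaces them here.

*Table 1: The two proofs of the main theorem.*

| Task | Han et al. (2021) | This paper |
|---|---|---|
| Classify optimal elements | Five families of sets, four indexed by pairs of solutions | One level set, split in two |
| Use the $k$-system property | A $k$-to-one map, built backwards and verified by induction | The definition, applied to the level set |
| Combine the solutions | Regrouping along a cyclic shift | Choose one at random |
| Pay for discarded elements | Conditioning on a coin toss | The same (Lemma 2) |
| Handle non-monotonicity | Disjointness inequality and a quoted sampling lemma | Lemma 2 again |

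Our ingredients have clear precedents.

- Counting by weight levels is the classical analysis of greedy for linear objectives (Jenkyns, 1976; Korte & Hausmann, 1978). Fisher et al. (1978) count along prefixes in a similar way.
- Including the *selected* optimal elements in the $k$-system bound is taken from Han et al. (2020; 2021).
- Feldman et al. (2020) interpret simultaneous greedy as derandomized sampling, which motivates our random choice of solution.
- Conditioning on a coin toss is standard (Feldman et al., 2017; Han et al., 2021).
- Telescoping marginal values along a fixed order goes back to Edmonds (1970), and is a familiar way to prove sampling inequalities such as those of Feige et al. (2011) and Buchbinder et al. (2014). We telescope along the random order of the run itself.

**Adaptive Algorithms:** Golovin & Krause (2011) introduced adaptive submodularity. For non-monotone objectives over a $k$-system, Han et al. (2021) obtained $(1+\sqrt{k+1})^2$ when $f$ is also pointwise submodular, which we assume as well. Tang (2021) obtained $2k+4$ without that assumption.

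## 3 Preliminaries and Notations

Let $\mathcal I\subseteq2^{\mathcal N}$ be non-empty and closed under taking subsets. Its members are called *independent*, and the rank $r$ is their largest size. A *base* of $Y\subseteq\mathcal N$ is a maximal independent subset of $Y$.

**Definition 1 ($k$-system).** For $k\ge1$, $(\mathcal N,\mathcal I)$ is a $k$-system if the sizes of any two bases of the same set differ by a factor of at most $k$.

Every independent subset of $Y$ extends to a base of $Y$. Hence

$$|A|\le k|B|\quad\text{whenever $B$ is a base of $Y$ and $A\subseteq Y$ is independent.}\tag{1}$$

### 3.1 Non-adaptive Setting

Write $f(u\mid X)=f(X\cup\{u\})-f(X)$, which is $0$ for $u\in X$. Submodularity means that $f(u\mid X)\ge f(u\mid Y)$ whenever $X\subseteq Y$ and $u\notin Y$. Let $O$ be an optimal solution. Adding its elements one at a time to any set $S$ gives

$$f(O\cup S)\le f(S)+\sum_{u\in O}f(u\mid S).\tag{2}$$

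For weights $w$ on elements we put $w(X)=\sum_{u\in X}w(u)$. Time is measured in value and independence queries.

### 3.2 Adaptive Setting

These definitions are needed only for Section 5. A random *realization* $\Phi$ with known distribution assigns each element a state from a finite set, and a set $X$ has utility $f(X,\Phi)\ge0$. A *policy* $\pi$ selects elements one by one and sees the state of each after selecting it. Its internal randomness is independent of $\Phi$, and its expected utility is $f_{\rm avg}(\pi)$. Let $\pi_{\rm opt}$ be a best policy among those whose selected set is always independent.

A *partial realization* $\psi$ records the states of a set $\operatorname{dom}\psi$. For $\psi$ of positive probability, put

$$\Delta(u\mid\psi)=\mathbb E\big[f(\operatorname{dom}\psi\cup\{u\},\Phi)-f(\operatorname{dom}\psi,\Phi)\ \big|\ \Phi\text{ extends }\psi\big].$$

We assume that $f$ is *adaptive submodular*: $\Delta(u\mid\psi)\ge\Delta(u\mid\psi')$ whenever $\psi'$ extends $\psi$ and $u\notin\operatorname{dom}\psi'$. We also assume that it is *pointwise submodular*: $f(\cdot,\Phi)$ is submodular with probability one.

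## 4 A Short Analysis under the Non-Adaptive Setting

Algorithm 1 restates RandomMultiGreedy. At any moment, call a pair $(u,i)\in\mathcal N\times[\ell]$ *open* if $u$ has not been considered and $S_i\cup\{u\}\in\mathcal I$. Its *gain* is the current value of $f(u\mid S_i)$.

> **Algorithm 1** RandomMultiGreedy$(\ell,p)$ (Han et al., 2021)
>
> 1. Set $S_1,\dots,S_\ell\gets\emptyset$.
> 2. For $t=1,2,\dots$, while some open pair has positive gain:
>    - (a) choose an open pair $(u_t,i_t)$ of maximum gain;
>    - (b) mark $u_t$ as considered, and with probability $p$ add it to $S_{i_t}$.
> 3. Return the best set $S^*$ among $S_1,\dots,S_\ell$.

Let $U=\{u_1,\dots,u_T\}$ be the set of considered elements. Let $\delta(u_t)$ be the gain of the pair chosen in step $t$, and put $\delta=0$ outside $U$. Then

$$\delta(u_1)\ge\dots\ge\delta(u_T)>0,\qquad \delta(S_i)\le f(S_i)\ \text{ for all }i.\tag{3}$$

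The first statement holds because the set of open pairs only shrinks and their gains never increase. The second holds because $\delta(S_i)$ telescopes to $f(S_i)-f(\emptyset)$.

For the analysis, draw $I\in[\ell]$ uniformly and independently of the run. With the final sets $S_i$, define

$$S=S_I,\qquad q=p/\ell,\qquad \Gamma=k\,\delta(S)+\delta(O)-2\,\delta(O\cap S).$$

We compare an upper and a lower bound on $f(O\cup S)$. For the upper bound, consider an optimal element that is still worth $\tau$ to $S$ at the end. Either it was considered with gain at least $\tau$, or it is blocked by the elements of $S$ with gain at least $\tau$. Counting both kinds for every $\tau$ gives:

**Lemma 1.** *In every run, $\sum_{u\in O}f(u\mid S)\le\Gamma$.*

The randomness enters only through the fact that each considered element lands in $S$ with probability $q$.

**Lemma 2.** *Give each $u_t$ a real weight $w(u_t)$ that is determined by the run before the coin of step $t$ is tossed. Then $\mathbb E[w(S)]=q\,\mathbb E[w(U)]$.*

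One choice of weights in Lemma 2 bounds $\mathbb E[\Gamma]$, and another gives the lower bound on $\mathbb E[f(O\cup S)]$. The main theorem follows.

**Theorem 1.** *Let $\ell\ge1$ be an integer and $p\in(0,1]$, with $p/\ell\le\frac12$ (which is automatic for $\ell\ge2$). The output of RandomMultiGreedy$(\ell,p)$ satisfies*

$$f(O)\le\frac{\ell\,(k+\ell/p-1)}{\ell-p}\;\mathbb E[f(S^*)].$$

**Discussion of Theorem 1:** The ratio is $(1+\sqrt k)^2$ at $q=1/(1+\sqrt k)$, for instance with $\ell=2$ and $p=2/(1+\sqrt k)$. The deterministic choice $p=1$, $\ell=\lceil\sqrt k\rceil+1$ gives at most $k+\sqrt k+\lceil\sqrt k\rceil+1$. The pairs $(u,i)$ need to be queried again only when $S_i$ grows, so the time is $O(\ell nr)$.

The choice $\ell=1$, $p=1/(1+\sqrt k)$ lies outside the original theorem. If all coins are tossed in advance and ties are broken by a fixed order, it is ordinary greedy on a random sample of $\mathcal N$. Thus the SampleGreedy algorithm of Feldman et al. (2017), run at this sampling rate, has ratio $(1+\sqrt k)^2$ on every $k$-system.

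### 4.1 Acceleration

Han et al. (2021) reach nearly linear time with lazily updated priority lists. Our analysis goes by levels, so it is easier to use the decreasing thresholds of Badanidiyuru & Vondrák (2014), as Han et al. (2020) and Feldman et al. (2020) do. Like the original accelerated algorithm, Algorithm 2 takes $r$ as given.

> **Algorithm 2** RandomMultiGreedy$(\ell,p)$ with thresholds
>
> 1. Let $\{u^*\}$ be a best independent singleton and $M=f(u^*\mid\emptyset)$. If there is none, or if $M\le0$, return $\emptyset$.
> 2. Set $S_1,\dots,S_\ell\gets\emptyset$ and $J=\lceil\log_{1+\epsilon}(r/\epsilon)\rceil$.
> 3. For $j=0,\dots,J$, make one pass over all pairs. Whenever the current pair is open and has gain at least $\theta_j=M(1+\epsilon)^{-j}$, take it as the next $(u_t,i_t)$ and perform line 2(b) of Algorithm 1.
> 4. Return the best set $S^*$ among $\{u^*\},S_1,\dots,S_\ell$.

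**Theorem 2.** *Let $\epsilon\in(0,\frac12]$ and let $\ell,p$ be as in Theorem 1. Algorithm 2 takes $O(\frac{\ell n}{\epsilon}\log\frac r\epsilon)$ time, and its ratio is at most $1+\epsilon$ times that of Theorem 1. In particular, there are*

1. *a randomized algorithm with ratio $(1+\epsilon)(1+\sqrt k)^2$ and time $O(\frac n\epsilon\log\frac r\epsilon)$, and*
2. *a deterministic algorithm with ratio $(1+\epsilon)(k+\sqrt k+\lceil\sqrt k\rceil+1)$ and time $O(\frac{\sqrt k\,n}\epsilon\log\frac r\epsilon)$.*

## 5 Adaptive Optimization

A policy must keep what it selects, so it cannot build two solutions and return the better one. Our proof is unaffected by this, since it allows $\ell=1$.

The policy $\pi_{\mathcal A}=$ AdaptRandomGreedy$(p)$ of Han et al. (2021) is Algorithm 1 with $\ell=1$ and with $\Delta(u\mid\psi)$ as the gain of $u$. Here $\psi$ records the states of the elements accepted so far.

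**Theorem 3.** *For every $p\in(0,1)$,*

$$f_{\rm avg}(\pi_{\rm opt})\le\frac{k+\max\{1,\ 1/p-1\}}{1-p}\;f_{\rm avg}(\pi_{\mathcal A}).$$

*For $p=1/(1+\sqrt k)$ the ratio is $(1+\sqrt k)^2$.*

**Remark:** The earlier bound is $(k+1/p)/(1-p)$, which is larger for every $p\in(0,1)$. For a matroid, the optimized ratio falls from $3+2\sqrt2\approx5.83$ to $4$.

## 6 Conclusion

The guarantee of RandomMultiGreedy follows from looking at one randomly chosen solution, counting optimal elements level by level, and using one coin identity twice. The parameters $\ell$ and $p$ enter only through $p/\ell$. As a result, the same proof covers the deterministic, randomized and adaptive versions of the algorithm.

## References

- Aggarwal, V. Leading constants for random-order submodular maximization over $p$-systems. arXiv:2612.12415, 2026.
- Badanidiyuru, A. and Vondrák, J. Fast algorithms for maximizing submodular functions. In *SODA*, 2014.
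- Buchbinder, N., Feldman, M., Naor, J., and Schwartz, R. Submodular maximization with cardinality constraints. In *SODA*, 2014.
- Calinescu, G., Chekuri, C., Pál, M., and Vondrák, J. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 40(6), 2011.
- Cui, S., Han, K., Zhu, T., Tang, J., Wu, B., and Huang, H. Randomized algorithms for submodular function maximization with a $k$-system constraint. In *ICML*, PMLR 139:2222–2232, 2021.
- Edmonds, J. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
- Feige, U., Mirrokni, V., and Vondrák, J. Maximizing non-monotone submodular functions. *SIAM J. Comput.*, 40(4), 2011.
- Feldman, M., Harshaw, C., and Karbasi, A. Greed is good: Near-optimal submodular maximization via greedy optimization. In *COLT*, 2017.
- Feldman, M., Harshaw, C., and Karbasi, A. How do you want your greedy: Simultaneous or repeated? arXiv:2009.13998, 2020.
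- Feldman, M. and Ward, J. Submodular maximization over a matroid $k$-intersection: Multiplicative improvement over greedy. In *ICALP*, 2026.
- Fisher, M., Nemhauser, G., and Wolsey, L. An analysis of approximations for maximizing submodular set functions II. *Math. Programming Study*, 8, 1978.
- Golovin, D. and Krause, A. Adaptive submodularity: Theory and applications in active learning and stochastic optimization. *JAIR*, 42, 2011.
- Gupta, A., Roth, A., Schoenebeck, G., and Talwar, K. Constrained non-monotone submodular maximization: Offline and secretary algorithms. In *WINE*, 2010.
- Han, K., Cao, Z., Cui, S., and Wu, B. Deterministic approximation for submodular maximization over a matroid in nearly linear time. In *NeurIPS*, 2020.
- Han, K., Cui, S., Zhu, T., Tang, J., Wu, B., and Huang, H. The power of randomization: Efficient and effective algorithms for constrained submodular maximization. arXiv:2106.07116, 2021.
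- Jenkyns, T. A. The efficacy of the "greedy" algorithm. In *7th Southeastern Conference on Combinatorics, Graph Theory and Computing*, 1976.
- Korte, B. and Hausmann, D. An analysis of the greedy heuristic for independence systems. *Ann. Discrete Math.*, 2, 1978.
- Tang, S. Beyond pointwise submodularity: Non-monotone adaptive submodular maximization subject to knapsack and $k$-system constraints. arXiv:2104.04853, 2021.

## A Missing Proofs from Section 4

### A.1 Proof of Lemma 1

Fix $\tau>0$ and put

$$H=\{u:\delta(u)\ge\tau\},\qquad B=S\cap H,\qquad X=\{u\in O: f(u\mid S)\ge\tau\}.$$

By (3), $H$ consists of the first $|H|$ elements considered. Look at the algorithm after these $|H|$ steps. Solution number $I$ then equals $B$, and

$$\text{every open pair has gain less than }\tau,\tag{$*$}$$

because either the algorithm stops or the maximum gain is $\delta(u_{|H|+1})<\tau$.

Each $u\in X\setminus H$ is still unconsidered and has $f(u\mid B)\ge f(u\mid S)\ge\tau$. So $(*)$ forces $B\cup\{u\}\notin\mathcal I$. Hence $B$ is a base of $B\cup(X\setminus H)$. This set contains the independent set $(O\cap B)\cup(X\setminus H)\subseteq O$, and (1) gives

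$$|X\setminus H|+|O\cap B|\le k|B|.$$

Since $X$ is disjoint from $S$, we also have

$$|X\cap H|+|O\cap B|\le|O\cap H|.$$

Adding the two inequalities yields

$$|X|\le k|B|+|O\cap H|-2|O\cap B|.\tag{4}$$

Integrate over $\tau\in(0,\infty)$. The left side becomes $\sum_{u\in O}\max\{f(u\mid S),0\}$. The right side becomes $\Gamma$, since $\int_0^\infty|A\cap H|\,d\tau=\delta(A)$ for every set $A$. ∎

### A.2 Proof of Lemma 2

Condition on any history in which step $t$ takes place, up to just before its coin toss. This fixes $u_t$, $i_t$ and $w(u_t)$. The element $u_t$ belongs to $S$ exactly when the coin succeeds and $I=i_t$, which has conditional probability $p/\ell=q$. So the expected contribution of step $t$ to $w(S)$ is $q$ times its expected contribution to $w(U)$. Sum over $t\le n$. ∎

### A.3 Proof of Theorem 1

First take $w(u_t)=f(u_t\mid O\cup\{u_1,\dots,u_{t-1}\})$. These weights telescope to $w(U)=f(O\cup U)-f(O)\ge-f(O)$. If only the elements of $S$ are added to $O$, in the same order, then each $u_t\in S$ contributes at least $w(u_t)$ by submodularity (both quantities are $0$ if $u_t\in O$). Thus $f(O\cup S)\ge f(O)+w(S)$, and Lemma 2 gives

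$$\mathbb E[f(O\cup S)]\ge(1-q)f(O).\tag{5}$$

Next take $w=\delta$ on $O$ and $w=0$ elsewhere. Lemma 2 gives $\mathbb E[\delta(O\cap S)]=q\,\mathbb E[\delta(O)]$, so

$$\mathbb E[\Gamma]=k\,\mathbb E[\delta(S)]+(1/q-2)\,\mathbb E[\delta(O\cap S)].\tag{6}$$

Since $q\le\frac12$ and $\delta(O\cap S)\le\delta(S)\le f(S)$, this is at most $(k-2+1/q)\,\mathbb E[f(S)]$. By (5), (2) and Lemma 1,

$$(1-q)f(O)\le\mathbb E[f(S)]+\mathbb E[\Gamma]\le(k-1+1/q)\,\mathbb E[f(S)].$$

Finally, use $f(S)\le f(S^*)$ and substitute $q=p/\ell$. ∎

### A.4 Proof of Theorem 2

If line 1 returns $\emptyset$, then $\emptyset$ is optimal by (2). Otherwise there are $J+1$ passes with $O(\ell n)$ queries each, which gives the time bound.

Let $\delta(u_t)$ now be the threshold in force when $u_t$ is considered, and define $S$ and $\Gamma$ as before. Thresholds decrease, and each chosen gain is at least its threshold, so (3) holds. Lemma 2, (5) and (6) do not use the greedy rule, so they hold too.

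Put $\eta=\epsilon M/r\ge\theta_J$. A pair that is open at some time after pass $j$ was open during that pass and was skipped, so its gain is below $\theta_j$. Also, no open pair ever has gain above $M=\theta_0$. Hence open pairs have gain at most $(1+\epsilon)\delta(u_t)$ just before step $t$, and at most $\eta$ at termination. The solutions do not change between steps, so $(*)$ holds with $(1+\epsilon)\tau+\eta$ in place of $\tau$.

Keep $H$ and $B$ as in Section A.1, and set

$$X=\{u\in O:f(u\mid S)\ge(1+\epsilon)\tau+\eta\}.$$

Again $X$ is disjoint from $S$ and no element of $X\setminus H$ can be added to $B$, so (4) holds. Integrating gives $\sum_{u\in O}(f(u\mid S)-\eta)\le(1+\epsilon)\Gamma$. Moreover, $|O|\eta\le\epsilon M\le\epsilon f(S^*)$. By (5), (2) and (6),

$$(1-q)f(O)\le\mathbb E[f(S)]+\epsilon M+(1+\epsilon)\,\mathbb E[\Gamma]\le(1+\epsilon)(k-1+1/q)\,\mathbb E[f(S^*)].$$

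The two special cases use the parameters from the discussion of Theorem 1. ∎

## B Missing Proofs from Section 5

### B.1 Proof of Theorem 3

Run $\pi_{\mathcal A}$ and $\pi_{\rm opt}$ on the same $\Phi$ with independent internal randomness, and let $S$ and $O$ be the sets they select. Let $\psi$ be the final partial realization of $\pi_{\mathcal A}$. Define $\delta$ and $\Gamma$ as in Section 4, using the adaptive gains.

Suppose a policy has observed $\psi'$ and now selects $u$. Once its internal randomness is fixed, this history occurs exactly when $\Phi$ extends $\psi'$. So the conditional expected increase in utility is $\Delta(u\mid\psi')$. Summing over the selections of $\pi_{\mathcal A}$ gives

$$\mathbb E[\delta(S)]=f_{\rm avg}(\pi_{\mathcal A})-\mathbb E[f(\emptyset,\Phi)]\le f_{\rm avg}(\pi_{\mathcal A}).\tag{7}$$

Apply the same observation to the policy that runs $\pi_{\mathcal A}$ and then simulates $\pi_{\rm opt}$ from scratch. When it selects $u\in O\setminus S$, its observations extend $\psi$. Adaptive submodularity, together with $\Delta(u\mid\psi)=0$ for $u\in S$, gives

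$$\mathbb E[f(O\cup S,\Phi)]\le f_{\rm avg}(\pi_{\mathcal A})+\mathbb E\Big[\sum_{u\in O}\Delta(u\mid\psi)\Big].\tag{8}$$

Section A.1 concerns a single run and works for any independent set $O$. Besides the greedy rule, it uses only that selected elements have final gain $0$ and that the gain of an unselected element never increases. Both hold for $\Delta$. Therefore $\sum_{u\in O}\Delta(u\mid\psi)\le\Gamma$ in every run.

Now condition on $\Phi$ and on the internal randomness of $\pi_{\rm opt}$. Then $O$ is fixed, $f(\cdot,\Phi)$ is non-negative and submodular, and the coins of $\pi_{\mathcal A}$ keep their distribution. The derivations of (5) and (6) did not use the optimality of $O$, so both hold conditionally with $q=p$. Averaging them and using (7) and (8), we obtain

$$(1-p)f_{\rm avg}(\pi_{\rm opt})\le f_{\rm avg}(\pi_{\mathcal A})+\mathbb E[\Gamma]\le\big(1+k+\max\{0,\,1/p-2\}\big)f_{\rm avg}(\pi_{\mathcal A}).$$

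This is the claimed bound. ∎
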